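\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Blokhuis bound over finite fields without a computer search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Solymosi and Yip proved that for every $d\ne6$ some standard quadratic space
$\F_q^d$, with $q$ odd, contains a two-distance set of size $\binom{d+2}{2}$,
and that the largest size for $d=6$ is $27$. Their upper bound rests on an
exhaustive computation. We give a proof of the whole theorem that can be
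checked by hand. The main step diagonalizes the fourth moments of a
hypothetical $28$-point set.
\end{abstract}
\maketitle

\section{Introduction}

Let $Q$ be a nondegenerate quadratic form on $K^d$, where $K$ is a field of
characteristic different from $2$. A subset of $K^d$ is a two-distance set if
the squared distances $Q(x-y)$ between its distinct points take exactly two
values, both nonzero. The space is called standard when
$Q(x)=x_1^2+\cdots+x_d^2$. In Euclidean space, Blokhuis~\cite{Blokhuis} refined
the polynomial method of Larman, Rogers and Seidel~\cite{LRS} to show that a
two-distance set has at most
\[
        \binom{d+2}{2}
\]
points. Lison\v{e}k~\cite{Lisonek} found a set of this size in $\mathbb R^8$
and showed that the maximum in $\mathbb R^6$ is $27$. Recent restrictions on
the Euclidean sets attaining the bound are due to Yi~\cite{Yi}.

Over finite fields, bounds of this kind are attained much more often. Greaves,
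Iverson, Jasper and Mixon~\cite{GIJM} showed this for Gerzon's bound on
equiangular lines, and used a computer to prove that dimension $5$ is an
exception. Solymosi and Yip~\cite{SY} settled the corresponding question for
two-distance sets. Their theorem, stated below as Theorem~\ref{thm:main}, says
that for each $d\ne6$ the size $\binom{d+2}{2}$ occurs in some standard space
$\F_q^d$ with $q$ odd, whereas for $d=6$ the maximum over all odd $q$ is $27$.

The difficult part is to exclude $28$ points in dimension $6$. The proof in
\cite{SY}, the only one we know of, runs through the $12{,}346$ graphs on eight
vertices, factors resultants to reduce to $60$ primes, and computes the clique
numbers of $4{,}075$ auxiliary graphs. We replace this computation by linear
algebra and one counting argument, and we use no result of~\cite{SY}.

The idea is as follows. The $28$ points lift to equiangular vectors in
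dimension $8$, and the quadratic forms that are constant on these vectors form
a space of dimension only $9$. After a rotation-invariant term is subtracted
from the fourth moment of the vectors, all its second derivatives lie in that
space. Outside characteristic $5$, this forces the corrected moment to be a
combination of fourth powers of linear functions with values $\pm1$ on the set.
The points thus become binary words, and seven of them violate the Plotkin
bound. In characteristic $5$ the same tools apply unless the two squared
distances are negatives of each other. In that last case, signed sums of four
points give more isotropic vectors than $\F_5^8$ has.

Several ingredients are classical. The passage to a Gram matrix with
off-diagonal entries $\pm1$ is standard (see Neumaier~\cite{Neumaier}), and our
count of quadratic forms is that of Gerzon~\cite{LS}. Comparing moments with
invariant ones is the basic device in the theory of spherical
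designs~\cite{DGS}. The linear algebra adapts the work of Cartan and Moore on
flat bilinear forms~\cite{Moore72,Moore77}. The examples are essentially those
of~\cite{SY}, in coordinates that shorten the verification.

Section~\ref{sec:forms} contains two lemmas on four-linear forms, and
Section~\ref{sec:constructions} contains the examples.
Section~\ref{sec:main} states and proves the theorem.

\section{Four-linear forms of small rank}\label{sec:forms}

In this section $K$ is algebraically closed, $\operatorname{char}K\ne2$, and
$V$ is an $8$-dimensional space with a nondegenerate symmetric bilinear form
$\Omega=\ip{\cdot}{\cdot}$. For $y,z\in V$, write $yz$ for the symmetric
bilinear form
\[
        (v,w)\longmapsto\tfrac12\bigl(\ip yv\ip zw+\ip yw\ip zv\bigr).
\]
The symmetric forms of rank one are the squares $y^2$ with $y\ne0$. Let
$\Theta$ be a symmetric four-linear form on $V$.

The first lemma will be used to show that certain linear maps are injective.
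The use of an element of maximal rank is taken from Moore~\cite{Moore77}.

\begin{lemma}\label{lem:kernel}
Let $L$ be a subspace of $V$. For $\ell\in L$ and $v\in V$, let $B(\ell,v)$ be
the restriction of $\Theta(\ell,v,\cdot,\cdot)$ to $L\times V$. Suppose that
these restrictions span a space of dimension at most $m$, where
$m\in\{7,8\}$. Let $u\in L$ maximize the rank of the linear map $B(u,\cdot)$,
and suppose that $\Theta(u,u,\cdot,\cdot)$ has rank at least $9-m$. If the
kernel $W$ of $B(u,\cdot)$ is nonzero, then it contains a vector $w\ne0$ with
\[
        \dim B(L,w)\le m-6.
\]
\end{lemma}

\begin{proof}
Put $k=\dim W$, and let $U$ be the span of the $B(\ell,w)$ with $\ell\in L$ and
$w\in W$. On the span of all the $B(\ell,v)$, define
$\pi(A)=A(u,\cdot)\in V^*$. By symmetry,
\[
        \pi\bigl(B(\ell,v)\bigr)(w)=\pi\bigl(B(\ell,w)\bigr)(v)
        =B(u,w)(\ell,v)\qquad(v,w\in V).
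\]
Thus $\pi(U)=0$, and the functionals in the image of $\pi$ have common kernel
$W$. So $\pi$ has rank $8-k$, and
\begin{equation}\label{eq:U1}
        \dim U\le m-8+k.
\end{equation}
This settles the case $k=1$. Assume that $k\ge2$.

We claim that $U\subseteq B(u,V)$. Choose a basis
$B(u,v_1),\ldots,B(u,v_{8-k})$ of $B(u,V)$, and suppose that
$B(\ell,w)\notin B(u,V)$ for some $w\in W$. Then $B(\ell,w)$ and the
$B(u+t\ell,v_i)$ are independent for $t=0$, hence also for some $t\ne0$. Since
$B(u+t\ell,w)=tB(\ell,w)$, this contradicts the choice of $u$ and proves the
claim. The dimension of $\pi(B(u,V))$ is the rank of
$\Theta(u,u,\cdot,\cdot)$, so
\begin{equation}\label{eq:U2}
        \dim U\le(8-k)-(9-m).
\end{equation}
Adding inequalities~\eqref{eq:U1} and~\eqref{eq:U2} gives $\dim U\le m-5$.

If the conclusion fails, then $B(L,w)=U\ne0$ for every nonzero $w\in W$. As
$B(\ell,w)(\ell',v)=B(\ell',w)(\ell,v)$, all these maps $B(\cdot,w)$ have the
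same kernel
\[
        L_0=\{\ell\in L:A(\ell,\cdot)=0\text{ for all }A\in U\},
\]
so they are isomorphisms $L/L_0\to U$. But their determinant is a homogeneous
polynomial of positive degree in $k\ge2$ variables, and it has a nontrivial
zero.
\end{proof}

The second lemma is a version of Cartan's theorem on exteriorly orthogonal
forms (see~\cite{Moore72}). Its proof builds an algebra from the form, as is
done for flat moment matrices~\cite{CF}.

\begin{lemma}\label{lem:diagonal}
Let $I$ be the span of the forms $\Theta(v,w,\cdot,\cdot)$. Suppose that
$v\mapsto\Theta(u,v,\cdot,\cdot)$ is a bijection $V\to I$ for some $u\in V$,
and that $I$ contains no pair $y^2,yz$ with $y,z$ independent. Then there are
a basis $y_1,\ldots,y_8$ of $V$ and scalars $\gamma_i$ such that the $y_i^2$
form a basis of $I$ and
\[
        \Theta(v,v,\cdot,\cdot)=\sum_{i=1}^8\gamma_i\ip{y_i}{v}^2\,y_i^2
        \qquad(v\in V).
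\]
\end{lemma}

\begin{proof}
Define a commutative bilinear product on $V$, with identity $u$, by
\[
        \Theta(u,v\bullet w,\cdot,\cdot)=\Theta(v,w,\cdot,\cdot).
\]
The form $g=\Theta(u,u,\cdot,\cdot)$ satisfies
$g(v\bullet w,z)=\Theta(u,z,v,w)$. Hence $g$ is nondegenerate, and $I$ consists
of the forms $(v,w)\mapsto\varphi(v\bullet w)$ with $\varphi\in V^*$. Moreover,
\[
        g\bigl((v_1\bullet v_2)\bullet v_3,v_4\bigr)=\Theta(v_1,v_2,v_3,v_4)
\]
is symmetric, so the product is associative, and
$\Theta(v_1,v_2,v_3,v_4)=g(v_1\bullet v_2\bullet v_3\bullet v_4,u)$.

The algebra $V$ is a product of local algebras. If one of them is not $K$,
there is a homomorphism $v\mapsto\ip yv+\ip zv\,t$ from $V$ onto $K[t]/(t^2)$.
Then $y,z$ are independent, and taking $\varphi=\ip y\cdot$ and
$\varphi=\ip z\cdot$ gives $y^2,2yz\in I$, contrary to the hypothesis. So
$V\cong K^8$. Let $\ip{y_i}{\cdot}$ be the coordinate homomorphisms, and define
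the $\gamma_i$ by $g(\cdot,u)=\sum_i\gamma_i\ip{y_i}{\cdot}$. The descriptions
of $I$ and $\Theta$ above give the result.
\end{proof}

\section{Constructions}\label{sec:constructions}

The next proposition treats the midpoint family and the Lison\v{e}k-type
family of~\cite{SY} together. In the coordinates used here, the second family
also exists in characteristic $3$. Standard basis vectors are denoted by $f_i$.

\begin{proposition}\label{prop:families}
Let $p$ be an odd prime. Suppose that $d\ge2$ and $p\mid d+2$, or that $d\ge1$
and $p\mid d-8$. Then the standard space $\F_{p^2}^d$ contains a two-distance
set of size $\binom{d+2}{2}$.
\end{proposition}

\begin{proof}
It suffices to find such a set in a nondegenerate space $\F_p^{d+2}$, inside a
hyperplane $\ip zr=2$ with $r\ne0$ and $\ip rr=0$. Indeed, translating it into
$r^\perp$ and projecting to $r^\perp/\F_pr$ preserves squared distances, and so
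keeps the points distinct. The quotient is nondegenerate of dimension $d$. It
becomes standard over $\F_{p^2}$, where every element of $\F_p$ is a square.

If $p\mid d+2$, take the standard form, $r=\one$, and the points $f_i+f_j$ with
$1\le i<j\le d+2$. Their squared distances are $2$ and $4$.

If $p\mid d-8$, take the form $-4z_0^2+z_1^2+\cdots+z_{d+1}^2$. Put
$f=f_1+\cdots+f_{d+1}$ and $r=f+\frac32f_0$, so that $\ip rr=d-8=0$. The points
\[
        f_i+f_j\quad(1\le i<j\le d+1),\qquad f_0+f-f_k\quad(1\le k\le d+1)
\]
satisfy $\ip zr=2$. Squared distances are $2$ or $4$ within the first family,
and $2$ within the second. Between the families they are $d-4=4$ if
$k\in\{i,j\}$, and $d-6=2$ otherwise.
\end{proof}

In dimension $6$ we use the Schl\"afli configuration.

\begin{proposition}\label{prop:27}
In the standard space $\F_{11}^6$, the $27$ points
\[
        f_i+f_j\quad(1\le i<j\le6),\qquad
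        t\one-f_k\quad(t\in\{5,7\},\ 1\le k\le6)
\]
have squared distances $2$ and $4$.
\end{proposition}

\begin{proof}
This is clear for two points of the first kind, and for two points with the
same $t$. Both values of $t$ satisfy $6t^2-6t=-1$, so
\[
        Q(f_i+f_j+f_k-t\one)=Q(f_i+f_j+f_k)-1\in\{2,4\}.
\]
Finally, $Q(2\cdot\one+f_k-f_l)$ is $24=2$ or $26=4$.
\end{proof}

\section{The Blokhuis bound and dimension \texorpdfstring{$6$}{6}}\label{sec:main}

We can now prove the theorem of Solymosi and Yip~\cite[Theorem~6.1]{SY}.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[\textup{(i)}] If $d\ge1$ and $d\ne6$, then for some odd prime power $q$
the standard space $\F_q^d$ contains a two-distance set of size
$\binom{d+2}{2}$.
\item[\textup{(ii)}] For odd $q$, no two-distance set in the standard space
$\F_q^6$ has more than $27$ points. There is one with $27$ points when $q=11$.
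\end{enumerate}
\end{theorem}

\subsection{The other dimensions}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
If an odd prime divides $d-8$, apply Proposition~\ref{prop:families}.
Otherwise $|d-8|$ is a power of $2$ and $d\ge4$, so the proposition applies
unless $d+2$ is also a power of $2$. In that event $d-8\equiv2\pmod4$, whence
$d\in\{6,10\}$. Since $12$ is not a power of $2$, only $d=6$ is left.
\end{proof}

\subsection{Reduction to a four-linear form}

Suppose that $28$ points of $K^6$ have squared distances in
$\{\alpha,\beta\}$, where $\alpha,\beta$ are distinct and nonzero. We may take
$K$ algebraically closed. Multiplying $Q$ by $2/(\beta-\alpha)$ turns the two
values into $a-1$ and $a+1$ for some $a\in K$. Put
\[
        c=a^2-1\ne0.
\]
Give $V=K^6\oplus K^2$ the nondegenerate symmetric bilinear form $\Omega$ for
which $v=(z,s,t)$ has $\ip vv=2Q(z)+2st$. Lift each of the given points $z$ to
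$(z,1,a/2-Q(z))$. The lifts of $z$ and $z'$ have inner product $a-Q(z-z')$. If
$X$ is the set of lifts and $e=(0,0,1)$, then for distinct $x,x'\in X$,
\[
        \ip xx=a,\qquad \ip x{x'}=\pm1,\qquad \ip xe=1,\qquad \ip ee=0.
\]

Let $N$ be the space of symmetric bilinear forms $A$ on $V$ for which $A(x,x)$
is independent of $x\in X$. Call $y\in V$ a \emph{sign vector} if $\ip yx=\pm1$
for all $x\in X$. Thus $e$ is a sign vector, and $N$ contains $\Omega$ and the
square of every sign vector.

\begin{lemma}\label{lem:N}
We have $\dim N=9$. The set $X$ spans $V$, so there are finitely many sign
vectors. If $y\ne0$ and $y^2\in N$, then $y$ is a multiple of a sign vector,
and $yz\in N$ only for $z\in Ky$.
\end{lemma}

\begin{proof}
The symmetric forms make up a space of dimension $36$. The evaluation map
$A\mapsto(A(x,x))_{x\in X}$ is onto $K^X$, because $x^2-e^2$ takes the value
$c$ at $x$ and $0$ at the other points. Its kernel therefore has dimension $8$,
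and $\dim N=9$. If some $y\ne0$ were orthogonal to $X$, this kernel would be
$\{yz:z\in V\}$. These forms have rank at most $2$, whereas the kernel contains
$\Omega-ae^2$, of rank at least $7$. So $X$ spans $V$.

Now let $y\ne0$ and $y^2\in N$. The constant $\ip yx^2$ is nonzero, and we may
scale it to $1$. If $\ip yx\ip zx=\kappa$ on $X$, then $z-\kappa y$ is
orthogonal to $X$, and hence is zero.
\end{proof}

Define a symmetric four-linear form by
\[
\begin{aligned}
\Phi(v_1,v_2,v_3,v_4)={}&\sum_{x\in X}\ip x{v_1}\ip x{v_2}\ip x{v_3}\ip x{v_4}\\
&-\frac c2\bigl(\ip{v_1}{v_2}\ip{v_3}{v_4}+\ip{v_1}{v_3}\ip{v_2}{v_4}
+\ip{v_1}{v_4}\ip{v_2}{v_3}\bigr),
\end{aligned}
\]
and write
\begin{equation}\label{eq:star}
        v*w=\Phi(v,w,\cdot,\cdot)
        =\sum_{x\in X}\ip xv\ip xw\,x^2-c\,vw-\frac c2\ip vw\,\Omega.
\end{equation}
For $A\in N$, put $\lambda(A)=\tr A-aA(e,e)$. The trace is taken with respect
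to $\Omega$, so that $\tr(yz)=\ip yz$ and $\tr\Omega=8$. In particular,
$\lambda(e^2)=0$ and $\lambda(\Omega)=8$.

\begin{lemma}\label{lem:Phi}
For all $v,w\in V$, we have $v*w\in N$ and
\begin{equation}\label{eq:lambda}
        \lambda(v*w)=-5c\ip vw+ac\ip ve\ip we.
\end{equation}
If $y$ is a sign vector and $x\in X$, then
\begin{equation}\label{eq:sign}
        y*y-x*x=-cy^2+\frac c2\bigl(a-\ip yy\bigr)\Omega.
\end{equation}
\end{lemma}

\begin{proof}
Let $T=\sum_{x\in X}x^2$. Equation~\eqref{eq:star} gives
\[
        x*x=T-\frac{ca}2\,\Omega,\qquad y*y=T-cy^2-\frac c2\ip yy\,\Omega,
\]
which proves~\eqref{eq:sign}. It also shows that $(v*w)(x,x)=(x*x)(v,w)$ does
not depend on $x$. Finally, \eqref{eq:lambda} follows from
\[
        \tr(v*w)=aT(v,w)-5c\ip vw,\qquad
        (v*w)(e,e)=T(v,w)-c\ip ve\ip we.\qedhere
\]
\end{proof}

\subsection{Characteristic different from \texorpdfstring{$5$}{5}}

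Here we diagonalize $\Phi$ and read off a contradiction from the coefficients.

\begin{proposition}\label{prop:not5}
The set $X$ does not exist if $\operatorname{char}K\ne5$.
\end{proposition}

\begin{proof}
\emph{Step 1: removing $e^2$.}
Fix $x\in X$, put $b=a/5$, and define a functional on $N$ by
\[
        \mu(A)=a\lambda(A)+10\bigl(A(e,e)-A(x,x)\bigr).
\]
Then $\mu(e^2)=-10$ and $\mu(\Omega)=-2a$. So $I=\ker\mu$ has dimension $8$, it
contains $\Omega-be^2$, and $N=I\oplus Ke^2$. The form $\Omega-be^2$ is
nondegenerate, since $v=b\ip ve\,e$ implies $\ip ve=0$ and then $v=0$.

Equation~\eqref{eq:lambda}, together with~\eqref{eq:sign} for $y=e$, gives
$\mu(v*w)=c(a^2-10)\ip ve\ip we$. Hence
\[
        v\circ w:=v*w+\frac{c(a^2-10)}{10}\ip ve\ip we\,e^2
\]
lies in $I$. It equals $\Theta(v,w,\cdot,\cdot)$ for a symmetric four-linear
form $\Theta$. By~\eqref{eq:lambda},
$\lambda(v\circ w)=-5c\,(\Omega-be^2)(v,w)$, so $V\circ w\ne0$ whenever $w\ne0$.

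\emph{Step 2: diagonalization.}
Choose $u\in V$ such that $v\mapsto u\circ v$ has maximal rank, $u\circ u\ne0$,
and $u$ is orthogonal to no sign vector. This is possible because each
condition defines a nonempty Zariski-open set.

Suppose that $v\mapsto u\circ v$ is not injective. Lemma~\ref{lem:kernel}, with
$L=V$ and $m=8$, gives $w\ne0$ such that $u\circ w=0$ and
$\rho=\dim(V\circ w)\in\{1,2\}$. The subspace $V_0=\{v:v\circ w=0\}$ has
codimension $\rho$, and by symmetry it lies in the radical of every form in
$V\circ w$. Thus $V\circ w$ is a $\rho$-dimensional space of forms on the
$\rho$-dimensional space $V/V_0$. It contains a form $y^2$ of rank one: for
$\rho=2$, take a nontrivial zero of the determinant. Since $u\in V_0$, we have
$\ip yu=0$. By Lemma~\ref{lem:N}, this contradicts the choice of $u$.

So $v\mapsto u\circ v$ is a bijection $V\to I$. By Lemmas~\ref{lem:diagonal}
and~\ref{lem:N}, there is a basis $y_1,\ldots,y_8$ of $V$, which we rescale to
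consist of sign vectors, such that $y_i^2\in I$ and
\begin{equation}\label{eq:diagonal}
        v\circ v=\sum_i\gamma_i\ip{y_i}v^2\,y_i^2,
        \qquad
        \Omega-be^2=\sum_i\omega_iy_i^2.
\end{equation}
All $\omega_i$ are nonzero, because $\Omega-be^2$ is nondegenerate.

\emph{Step 3: the coefficients.}
Put $\varepsilon_i=\ip{y_i}e$, $s_i=\varepsilon_i^2$, $\nu_i=\ip{y_i}{y_i}$ and
$h_i=2\gamma_i/(c\omega_i)$. The second identity in~\eqref{eq:diagonal} says
that $v-b\ip ve\,e=\sum_i\omega_i\ip{y_i}v\,y_i$ for all $v$. Taking $v=e$ and
then $v=y_j$ gives
\begin{equation}\label{eq:gram}
        e=\sum_i\omega_i\varepsilon_iy_i,
        \qquad
        \ip{y_i}{y_j}=\frac{\delta_{ij}}{\omega_i}-b\varepsilon_i\varepsilon_j.
\end{equation}
Modulo $e^2$, we may replace $*$ by $\circ$ in~\eqref{eq:sign}. Comparing the
coefficients of $y_i^2$, first for $y=e$ and then for $y=y_j$, we obtain
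\begin{align}
        h_i(s_i-1)&=a,\label{eq:E1}\\
        h_i(b^2s_is_j-1)&=a-\nu_j\qquad(i\ne j).\label{eq:E2}
\end{align}
The condition $\mu(y_j^2)=0$ reads
\begin{equation}\label{eq:E3}
        a(a-\nu_j)=(10-a^2)(s_j-1).
\end{equation}

Suppose that all $s_i$ are equal. Then all $\nu_j$ are equal by~\eqref{eq:E2},
and all $\omega_j$ are equal by~\eqref{eq:gram}. Now $0=\ip ee=8\omega_1s_1$,
so every $\varepsilon_i$ vanishes and $e=0$, which is false.

We may therefore assume that $s_7\ne s_8$. Then $a\ne0$ by~\eqref{eq:E3}, so
$h_i\ne0$ and $s_i\ne1$ by~\eqref{eq:E1}. Let $i\le6$. By~\eqref{eq:E2}
and~\eqref{eq:E3}, the equation
\[
        ah_i(b^2s_is-1)=(10-a^2)(s-1)
\]
holds for $s=s_7$ and $s=s_8$, hence for all $s$. It follows that
$ah_i=10-a^2$ and $b^2s_i=1$. Equations~\eqref{eq:E1} and~\eqref{eq:E3} now
give $a(a-\nu_i)=a^2$, so $\nu_i=0$ and $1/\omega_i=bs_i=1/b$. In summary,
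\begin{equation}\label{eq:six}
        b^2\ne1,\qquad\text{and}\qquad
        \omega_i=b,\quad\varepsilon_i\ne0\quad(1\le i\le6).
\end{equation}

\emph{Step 4: seven binary words.}
Each $x\in X$ is determined by the word $(\ip{y_i}x)_i\in\{\pm1\}^8$. Some
seven of the $28$ words agree in their last two positions. Let two of these,
belonging to $x$ and $x'$, differ in $\delta$ positions. We cannot have
$\delta=1$, since~\eqref{eq:gram} would give
$0=\ip e{x-x'}=\pm2\omega_i\varepsilon_i$ for some $i\le6$. Moreover,
\eqref{eq:diagonal} and~\eqref{eq:six} give
\[
        \pm1=\ip x{x'}=a-2b\delta=(5-2\delta)b,
\]
and $b^2\ne1$ excludes $\delta=2,3$. So the Hamming distances between the seven
words add up to at least $4\binom72=84$. But each of the first six positions
contributes at most $3\cdot4$ to this sum, for a total of at most $72$.
\end{proof}

\subsection{Characteristic \texorpdfstring{$5$ with $a\ne0$}{5 with a nonzero}}

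In characteristic $5$ the first term of~\eqref{eq:lambda} vanishes. This saves
one dimension, and Lemma~\ref{lem:kernel} gives a contradiction without any
diagonalization.

\begin{proposition}\label{prop:5nonzero}
The set $X$ does not exist if $\operatorname{char}K=5$ and $a\ne0$.
\end{proposition}

\begin{proof}
Use the notation of Lemma~\ref{lem:kernel} with $\Theta=\Phi$ and $L=e^\perp$.
The symmetric forms vanishing on $L\times V$ are the multiples of $e^2$. Those
vanishing on $L\times L$ are the forms $ez$, and by Lemma~\ref{lem:N} such a
form lies in $N$ only if it is a multiple of $e^2$. By~\eqref{eq:lambda}, every
$\ell*v$ with $\ell\in L$ lies in $\ker\lambda$, which has dimension $8$ and
contains $e^2$. So the $B(\ell,v)$ span a space of dimension at most $7$.

We first show that $B(L,w)\ne0$ for $w\ne0$. Otherwise every $w*v$ vanishes on
$L\times L$, and so is a multiple of $e^2$. Then
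$(e*e)(w,\cdot)=(w*e)(e,\cdot)=0$, while $(x*x)(w,\cdot)=(w*x)(x,\cdot)$ is a
multiple of $\ip e\cdot$ for $x\in X$. Since $a\ne0$, equation~\eqref{eq:sign}
with $y=e$ forces $w\in Ke$. Hence $\Phi(e,e,e,e)=0$, although this value is
$28\ne0$.

Next, some $u\in L$ has $\operatorname{rank}(u*u)\ge2$. Otherwise, by
Lemma~\ref{lem:N}, the forms $u*u$ with $u\in L$ lie on finitely many lines
$Ky^2$. As $L$ is irreducible, they lie on one such line, and by polarization
so do all $\ell*\ell'$ with $\ell,\ell'\in L$. Every $w$ orthogonal to $y$ then
has $B(L,w)=0$, which we have excluded.

We can thus choose $u\in L$ such that $B(u,\cdot)$ has maximal rank,
$\operatorname{rank}(u*u)\ge2$, and $u$ is orthogonal to no sign vector other
than $\pm e$. The map $B(u,\cdot)$ has rank at most $7$, so
Lemma~\ref{lem:kernel} with $m=7$ gives $w$ with $B(u,w)=0$ and
$\dim B(L,w)=1$. In other words,
\[
        \ell*w\equiv\varphi(\ell)A\pmod{Ke^2}\qquad(\ell\in L),
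\]
where $A\in N\setminus Ke^2$, $0\ne\varphi\in L^*$, and $\varphi(u)=0$. By
symmetry, $\varphi(\ell)A(\ell',\cdot)=\varphi(\ell')A(\ell,\cdot)$. Hence
there is $y\in V$ with $A(\ell,\cdot)=\varphi(\ell)\ip y\cdot$ for all
$\ell\in L$. Since $A$ does not vanish on $L\times L$, we have $y\notin Ke$.
Since $A$ is symmetric, $\varphi=\kappa\ip y\cdot$ on $L$ for some
$\kappa\ne0$. Now $A-\kappa y^2$ vanishes on $L\times V$, so $y^2\in N$. But
$\ip yu=0$, contrary to the choice of $u$.
\end{proof}

\subsection{Characteristic \texorpdfstring{$5$ with $a=0$}{5 with a=0}}

In the remaining case, $Y=X\cup\{e\}$ consists of $29$ isotropic vectors with
mutual inner products $\pm1$. A basis of $V$ chosen from $Y$ has its Gram
matrix over $\F_5$, so all of $Y$ has coordinates in $\F_5$ in this basis. We
may therefore work in a nondegenerate space $\F_5^8$. For $q$ odd and $n$ even,
a nondegenerate quadratic form on $\F_q^n$ has $q^{n-1}\pm(q-1)q^{n/2-1}$
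zeros~\cite[Theorem~6.26]{LN}. Our space thus has at most $78{,}625$ isotropic
vectors, and we shall exhibit more.

Let $S$ be the integer matrix, with zero diagonal and other entries $\pm1$,
that reduces modulo $5$ to the Gram matrix of $Y$. We are free to
\emph{switch}, that is, to replace some vectors of $Y$ by their negatives. A
\emph{short relation} is a nonzero $r\in\{0,\pm1,\pm2\}^Y$ such that
$\sum_yr_yy=0$ and the length $\sum_y|r_y|$ is even and at most $8$.

\begin{lemma}\label{lem:relations}
Let $r$ be a short relation, switched so that $r\ge0$. For some $\sigma=\pm1$,
one of the following holds.
\begin{enumerate}
\item[\textup{(a)}] $r$ is the indicator vector of eight points, and
$S_{yz}=\sigma$ for all pairs of them outside a perfect matching.
\item[\textup{(b)}] $r$ is the indicator vector of six points, and
$S_{yz}=\sigma$ for all pairs of them.
\item[\textup{(c)}] The relation is $y_1+y_2+2y_3+2y_4=0$, and
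$y_1,\ldots,y_4$ are exactly the points of $Y$ not orthogonal to $y_1+y_2$.
\end{enumerate}
In each case $(Sr)_z=0$ for $z$ outside the support of $r$.
\end{lemma}

\begin{proof}
Say that there are $k$ \emph{light} points, with $r_y=1$, and $j$ \emph{heavy}
points, with $r_y=2$. The length is $n=k+2j$. Each $(Sr)_y$ is divisible by
$5$, has the parity of $r_y$, and has absolute value at most $n-r_y$. So it is
$5\sigma_y$, with $\sigma_y=\pm1$, if $y$ is light, and $0$ otherwise.

If $k=0$, the principal submatrix on the $j\le4$ heavy points has zero row
sums, so $j$ is odd. This is impossible for $j=3$, and $j=1$ would mean that
$0\in Y$. Hence $k\ge2$ and $n\in\{6,8\}$. For light $y$, call a point $z$ of
the support an \emph{exception} for $y$ if $S_{yz}=-\sigma_y$. If $n=6$ there
are no exceptions. If $n=8$, every light point has exactly one, and it is
light. Modulo $4$,
\[
        \sum_{y\text{ light}}\sigma_y\equiv r^TSr
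        \equiv n^2-\sum_yr_y^2\equiv k.
\]

Suppose that there is a heavy point $z$. The equation $(Sr)_z=0$ says that
$\sum\sigma_y$ is twice a sum of $j-1$ signs. Therefore $n\equiv2\pmod4$, so
$n=6$ and all $\sigma_y$ equal some $\sigma$. It follows that $k\le2(j-1)$,
whence $k=j=2$. The vector $y_1+y_2$ has inner products
$\sigma,\sigma,2\sigma,2\sigma$ with the four points. At any other point $z'$,
reducing $(Sr)_{z'}=0$ modulo $4$ gives $S_{z'y_1}+S_{z'y_2}=0$. This is~(c).

If $j=0$ and $n=6$, we have~(b). If $j=0$ and $n=8$, the number $i$ of points
with $\sigma_y=-1$ is even, by the congruence above. Every pair with
$\sigma_y\ne\sigma_z$ accounts for an exception, so $i(8-i)\le8$. Thus
$i\in\{0,8\}$, and we have~(a).
\end{proof}

\begin{proposition}\label{prop:5zero}
The set $X$ does not exist if $\operatorname{char}K=5$ and $a=0$.
\end{proposition}

\begin{proof}
Call $s\in\{0,\pm1\}^Y$ \emph{balanced} if it has exactly four nonzero entries
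and $s^TSs=0$ in $\mathbb Z$. Its \emph{value} $\sum_ys_yy$ is then isotropic.
Up to switching, the six signs on a four-element set are either all equal, or
all $+1$ except on one pair $\{y,z\}$. Being balanced then means, respectively,
\[
        (\one^Ts)^2=4\qquad\text{or}\qquad(\one^Ts)^2=4+4s_ys_z.
\]
So the set supports $8$ balanced vectors in the first case and $4$ in the
second.

Let $H$ be the number of pairs $\pm r$ of relations of type~(b). The supports
of two different pairs share at most three points. Otherwise, by~(b), the
relations would agree up to a global sign on the common points, and their sum
or difference would be a short relation of length at most $4$. Each support
contains $15$ four-element sets of the first kind, so the number of balanced
vectors is at least
\[
        4\binom{29}4+60H=95{,}004+60H.
\]

If distinct balanced vectors $s,s'$ have the same value, then $r=s-s'$ is a
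short relation. It is not of type~(a): after switching, $s$ would be the
indicator vector of four points with at most two pairs of sign $-\sigma$, and
would not be balanced. So $r$ has length $6$, and exactly three points of the
support of $s$ lie in that of $r$. We discard some balanced vectors to remove
these coincidences.

Fix one relation $r$ from each pair of type~(b). After switching, an $s$ as
above consists of ones on a triple $\tau$ in the support of $r$ and of an entry
$s_z$ at one of the other $23$ points. It is balanced only if
$S_{yz}s_z=-\sigma$ for all $y\in\tau$. Since $(Sr)_z=0$, the pair $(z,s_z)$
determines $\tau$. Discarding at most $46H$ vectors therefore removes all
coincidences of type~(b).

For type~(c), we claim that the vectors $y_1+y_2$ arising from these relations
span at most a plane. Three independent ones would be orthogonal to at least
$29-12=17$ points of $Y$. These $17$ points would lie in a subspace of
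dimension $5$, so their squares would span a space of dimension at most $15$.
But their squares are independent, because the matrix $(\ip yz^2)$ has zero
diagonal and ones elsewhere, with determinant $16\ne0$. This proves the claim.
By~(c), the supports of all relations of this type now lie in one set of eight
points. We discard the balanced vectors having at least three points in that
set. There are at most $8\cdot\binom83\cdot26=11{,}648$ of them.

The remaining balanced vectors have distinct isotropic values, and their number
is at least
\[
        95{,}004+60H-46H-11{,}648\ge83{,}356>78{,}625.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Any $28$ points of a two-distance set in $\F_q^6$ would lift to a set $X$ as
above. Propositions~\ref{prop:not5}, \ref{prop:5nonzero} and~\ref{prop:5zero}
rule this out, and Proposition~\ref{prop:27} supplies $27$ points for $q=11$.
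\end{proof}

\section{Concluding remarks}

The proof of the upper bound never uses that the original field is finite or
that the form is standard. It gives the bound $27$ in every nondegenerate
six-dimensional quadratic space of characteristic different from $2$. This
includes the Euclidean case treated in~\cite{Lisonek}.

The argument also shows where the arithmetic of $d=6$ enters. Step~3 of
Proposition~\ref{prop:not5} uses that $d+2=8$ is nonzero in $K$, which is
exactly the failure of the condition for the midpoint construction.
Characteristic $5$ needs separate treatment because the factor $5$ in
equation~\eqref{eq:lambda} is $(d+4)/2$.

\end{document}
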